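# Critical well-posedness for the 3D Navier–Stokes equations with density-dependent viscosity and vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Li and Lü proved global well-posedness for the inhomogeneous incompressible Navier–Stokes equations in $\mathbb R^3$, with vacuum and large viscosity variation, for velocities small in $\dot H^\beta$ with $\beta\in(1/2,1]$. We reach the scaling-critical endpoint $\beta=1/2$, and in fact the larger space $\dot B^{1/2}_{2,\infty}$. The density need only be bounded and the viscosity Dini continuous. No integrability of the density is required if the viscosity has a limit at infinity. Neither existence nor uniqueness uses a bound on $\int_0^T\|\nabla u\|_\infty\,dt$.

## 1. Introduction

On $\mathbb R^3$ we consider

$$
\begin{gathered}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad \partial_t\mu+u\cdot\nabla\mu=0,\\
\rho\dot u-\operatorname{div}(2\mu\,\mathbb Du)+\nabla P=0,\qquad \operatorname{div}u=0 .
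\end{gathered}\tag{1}
$$

Here $\dot u=\partial_tu+u\cdot\nabla u$, $(\nabla u)_{ij}=\partial_ju^i$, and $\mathbb Du$ is the symmetric part of $\nabla u$. If $\mu_0=\tilde\mu(\rho_0)$ with $\tilde\mu$ continuous, then $\mu=\tilde\mu(\rho)$ at all times. In that case (1) is the usual system with density-dependent viscosity, for which Lions [L] constructed weak solutions.

We write $\|\cdot\|_p$ for the $L^p$ norm and $\dot H^1=\{v\in L^6:\nabla v\in L^2\}$. A subscript $\sigma$ means divergence free.

### 1.1 Previous results

To my knowledge, the best global result that allows both vacuum and large viscosity variation is that of He, Li and Lü [HLL]. They take a positive $\tilde\mu\in C^1$ and $q\in(3,\infty)$, and assume

$$
0\le\rho_0\le\bar\rho,\qquad \rho_0\in L^{3/2}\cap H^1,\qquad \nabla\tilde\mu(\rho_0)\in L^q,\qquad u_0\in\dot H^1_\sigma. \tag{2}
$$

If $\|u_0\|_{\dot H^\beta}$ is small for some $\beta\in(1/2,1]$, they obtain a unique global strong solution. The norms $\|\nabla\rho\|_2$ and $\|\nabla\mu\|_q$ stay bounded, and with $p_0=\min(6,q)$,

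$$
\|\nabla u_t\|_2+\|(\nabla u,P)\|_{H^1\cap W^{1,p_0}}\le Ce^{-\gamma t}\qquad(t\ge1). \tag{3}
$$

Critical results with large density variation are known in two other settings.

* **No vacuum.** Niu and Wang [NW1] removed the assumption of small viscosity variation made by Abidi and Zhang [AZ]. They take $u_0$ small in $\dot B^{1/2}_{2,1}$. They also require $\inf\rho_0>0$, $\rho_0-1\in B^{3/2}_{2,1}$, $\nabla\mu_0\in L^q$ with $3<q<6$, and $u_0\in\dot H^{-2\delta}$ with $1/2<\delta<3/4$. In [NW2] they treat $\dot B^{-1+3/p}_{p,1}$, $1<p\le9/2$, under similar hypotheses.
* **Constant viscosity.** Small $\dot H^{1/2}$ data were treated by Craig, Huang and Wang [CHW], and for merely bounded density by Hao, Shao, Wei and Zhang [HSWZ]. Hao, Shao, Wei, Zhang and Zhang [HSWZZ] reached $\dot B^{1/2}_{2,\infty}$.

The variable-viscosity proofs propagate the regularity of $\mu$ through $\nabla u\in L^1_tL^\infty_x$. For general $\dot H^{1/2}$ data this bound fails even for the heat equation.

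### 1.2 Results

Our standing assumptions are

$$
\begin{gathered}
0\le\rho_0\le\bar\rho,\qquad 0<\underline\mu\le\mu_0\le\bar\mu,\qquad E_0:=\|\sqrt{\rho_0}\,u_0\|_2<\infty,\\
|\mu_0(x)-\mu_0(y)|\le\omega(|x-y|).
\end{gathered}\tag{H}
$$

Here $\omega$ is a *Dini modulus*: it is nondecreasing and $\int_0^1\omega(r)\,dr/r<\infty$. Put

$$
V=\{v\in\dot H^1_\sigma:\sqrt{\rho_0}\,v\in L^2\},\qquad
K(\lambda)=\inf_{v\in V}\big(\|\sqrt{\rho_0}(u_0-v)\|_2+\lambda\|\nabla v\|_2\big).
$$

If $u_0$ is divergence free, truncation at frequency $1/\lambda$ gives

$$
K(\lambda)\le C\lambda^{1/2}\|u_0\|_{\dot B^{1/2}_{2,\infty}},\qquad 
K(\lambda)\le C\lambda^\beta\|u_0\|_{\dot H^\beta}\quad(\tfrac12\le\beta\le1), \tag{4}
$$

with $C=C(\bar\rho)$. It also gives $K(\lambda)=o(\lambda^{1/2})$ as $\lambda\to0$ when $u_0\in\dot H^{1/2}$.

**Definition.** A *solution* on $(0,T)$ is a triple $(\rho,\mu,u)$ with the following properties for all $0<\tau<T'<T$.

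* **(S1)** $u\in L^2(0,T';\dot H^1_\sigma)$. The functions $\rho,\mu$ are bounded weak solutions of the transport equations with data $\rho_0,\mu_0$. As $t\to0$, $\sqrt\rho\,u\to\sqrt{\rho_0}\,u_0$ in $L^2$.
* **(S2)** $\nabla u,\sqrt\rho\,u,\sqrt\rho\,\dot u\in L^\infty(\tau,T';L^2)$ and $\dot u\in L^2(\tau,T';\dot H^1)$. For a.e. $t$,
$$\int\rho\dot u\cdot\psi+\int2\mu\,\mathbb Du:\nabla\psi=0\qquad\text{for all }\psi\in V.$$
* **(S3)** $\nabla u,P\in L^2(\tau,T';L^\infty)$, and the functions $\mu(t)$, $0<t<T'$, have a common Dini modulus.

The pressure is defined by

$$P=\Delta^{-1}\operatorname{div}\operatorname{div}(2\mu\,\mathbb Du)-\Delta^{-1}\operatorname{div}(\rho\dot u)\in L^2+L^6, \tag{5}$$

and (1) then holds in distributions. If $\rho_0\in L^{3/2,\infty}$ or $\inf\rho_0>0$, then $C^\infty_{c,\sigma}$ is dense in $V$, so (S2) is the usual weak formulation.

Let $\langle h\rangle_t=\big(\frac2t\int_{t/2}^th^2\big)^{1/2}$. We measure solutions by the scale-invariant quantity

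$$
\mathcal N(t)=t^{1/4}\|\nabla u(t)\|_2+t^{3/4}\|\sqrt\rho\,\dot u(t)\|_2+t^{5/4}\big\langle\|\nabla\dot u\|_2\big\rangle_t+t\big\langle\|\nabla u\|_\infty+\|P\|_\infty\big\rangle_t .
$$

Bounds on $\mathcal N$ are meant for a.e. $t$.

**Theorem 1.** *There is $\varepsilon_*>0$, depending only on $\bar\rho,\underline\mu,\bar\mu$, such that the following hold under (H).*

**(a)** *If $\limsup_{\lambda\to0}\lambda^{-1/2}K(\lambda)<\varepsilon_*$, then a solution exists on some interval $(0,T)$, and on every such interval there is at most one solution.*

**(b)** *Assume one of the following:*

* **(A)** $\rho_0\in L^{3/2,\infty}$;
* **(B)** *$\mu_0(x)$ has a limit $\mu_\infty$ as $|x|\to\infty$.*

*There is $\varepsilon_0>0$ such that, if*

$$\sup_{0<\lambda\le1}\lambda^{-1/2}K(\lambda)<\varepsilon_*\qquad\text{and}\qquad K(1)\le\varepsilon_0, \tag{6}$$

*then the solution is global and*

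$$\mathcal N(t)\le C\,(t^{-1/4}+t^{-1/8})\,K(\sqrt t). \tag{7}$$

*The constants $\varepsilon_0$ and $C$ depend on $\bar\rho,\underline\mu,\bar\mu,\omega$. In case (A) they also depend on $\|\rho_0\|_{L^{3/2,\infty}}$. In case (B) they also depend on upper bounds for $E_0$ and for the measure of $\{|\mu_0-\mu_\infty|>\delta\underline\mu\}$, where $\delta>0$ is an absolute constant.*

*In case (A), moreover, $\|\sqrt\rho\,u(t)\|_2+\mathcal N(t)\le Ce^{-\gamma t}$ for $t\ge1$, where $\gamma=c\,\underline\mu/\|\rho_0\|_{L^{3/2,\infty}}$.*

**(c)** *In (b), suppose also that $\int_0^1\lambda^{-3/2}K(\lambda)\,d\lambda<\infty$. No smallness of this integral is needed, and it is finite if $u_0\in\dot B^{1/2}_{2,1}$ or $u_0\in\dot H^1$ is divergence free. Then $L=\int_0^\infty\|\nabla u\|_\infty dt<\infty$. For all $t$ and $1\le p\le\infty$,*

$$\|\nabla\rho(t)\|_p\le e^L\|\nabla\rho_0\|_p,\qquad \|\nabla\mu(t)\|_p\le e^L\|\nabla\mu_0\|_p.$$

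By (4), condition (6) holds if $u_0$ is small in $\dot B^{1/2}_{2,\infty}$, or in $\dot H^\beta$ for some $\beta\in[1/2,1]$.

**Corollary 2.** *Assume (2). There is $\varepsilon>0$, depending only on $q,\bar\rho,\underline\mu,\bar\mu,\|\rho_0\|_{3/2}$ and $\|\nabla\tilde\mu(\rho_0)\|_q$, with the following property. If $\|u_0\|_{\dot B^{1/2}_{2,\infty}}\le\varepsilon$, then the strong solution in the class of [HLL] is global, $\|\nabla\rho\|_2$ and $\|\nabla\mu\|_q$ stay bounded, and (3) holds. The bounds depend on the data.*

Theorem 1 improves [HLL] in four ways.

1. The smallness is critical, and $u_0\in\dot H^1$ is not needed. For example, $u_0=\varepsilon\chi(|x|)|x|^{-2}(-x_2,x_1,0)$ is allowed, where $\chi$ is a cutoff equal to $1$ near $0$. This field lies neither in $L^3$ nor in any $\dot B^{-1+3/p}_{p,1}$.
2. The hypothesis $\rho_0\in H^1$ is removed, and $\nabla\mu_0\in L^q$ is weakened to Dini continuity.
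3. Under (B), the density is an arbitrary bounded nonnegative function.
4. Part (a) gives local well-posedness for $\dot H^{1/2}$ data of finite energy and any size.

Case (B) also covers the data of [NW1], and those of [NW2] with $p\le2$, without a lower bound on the density or a negative Sobolev norm. For $p>2$, neither Theorem 1 nor [NW2] contains the other. We do not treat discontinuous viscosities.

The exponent $1/2$ is the limit set by scaling. A version of Corollary 2 with smallness in $\dot H^\beta$, $\beta<1/2$, would give global regularity for large data at constant viscosity after rescaling.

### 1.3 Method

We work with velocities for which $\|\nabla u\|_\infty$ is of size $1/t$ on average. The back-to-labels map is then Hölder continuous. This preserves Dini continuity of the viscosity, which suffices for a Lipschitz estimate for the Stokes system. For uniqueness, we compare two solutions through the map that matches their particles. We control the gradient of this map and the inverse matrix in $L^2$, and all errors are linear in these two quantities.

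The material-derivative estimates follow Hoff [Ho]. The use of $K$ is related to Zhang's frequency decomposition [Z] and Danchin's dynamic interpolation [D]. Lagrangian uniqueness proofs for such systems appear in Danchin and Mucha [DM]. Uniqueness without an $L^1_t$ Lipschitz bound was proved for constant viscosity in [HSWZ]. Gradient bounds for Stokes systems with Dini coefficients are due to Choi and Dong [CD]; we prove the version we need.

**Conventions.** Replace $(\rho,\mu,u)(t,x)$ by $(\rho/\bar\rho,\mu/\underline\mu,u/\nu)(t/\nu,x)$, where $\nu=\underline\mu/\bar\rho$. This changes $K$ only up to constant factors. We may therefore assume

$$0\le\rho_0\le1,\qquad 1\le\mu_0\le\Lambda .$$

Unless stated otherwise, $C$ depends only on $\Lambda$. We write $\mathbb P$ for the Leray projection, $\mathbb Q=I-\mathbb P$, and $\Sigma=2\mu\,\mathbb Du-PI$. We often use $2\|\mathbb Dv\|_2^2=\|\nabla v\|_2^2$ for $v\in\dot H^1_\sigma$, the identity $\|\nabla\mathbb Qf\|_2=\|\operatorname{div}f\|_2$, and

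$$\|\rho f\|_3\le C\|\sqrt\rho f\|_2^{1/2}\|\nabla f\|_2^{1/2}\qquad(f\in\dot H^1). \tag{8}$$

## 2. Transport

We use three standard facts.

**(F1)** For $b\in L^1(0,T;\dot H^1_\sigma)$, the transport equation with a bounded datum has a unique bounded weak solution. This solution is renormalized, continuous in time with values in $L^1_{\rm loc}$, and equimeasurable with its datum [DL, L].

**(F2)** Let $\Psi_n$ be continuous measure-preserving maps with $\sup_n\|\Psi_n-\mathrm{id}\|_\infty<\infty$, converging locally uniformly to $\Psi$. Then $\Psi$ preserves measure. If $h_n\to h$ in $L^p$ or $L^p_{\rm loc}$, $p<\infty$, then $h_n\circ\Psi_n\to h\circ\Psi$ in the same space. This follows by approximating $h$ with functions in $C_c$.

**(F3)** If $\Psi$ preserves measure, $q>1$ and $1/r=1/p+1/q$, then

$$\|h\circ\Psi-h\|_r\le C\|\Psi-\mathrm{id}\|_p\|\nabla h\|_q.$$

This follows from $|h(x)-h(y)|\le C|x-y|\big(M|\nabla h|(x)+M|\nabla h|(y)\big)$, where $M$ is the maximal operator [Ha].

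**Lemma 3.** *Let $\rho$ be transported from $\rho_0$ by $b\in L^1(0,t;\dot H^1_\sigma)$, and let $\psi\in\dot H^1$. Then $\|\sqrt{\rho(t)}\psi\|_2^{3/2}$ and $\|\sqrt{\rho_0}\psi\|_2^{3/2}$ are finite together, and they differ by at most $C\|\nabla\psi\|_2^{3/2}\int_0^t\|\nabla b\|_2$. In particular, $\rho(t)$ and $\rho_0$ define the same space $V$.*

*Suppose that $\rho_n\to\rho$ in $L^1_{\rm loc}$, where each $\rho_n$ is obtained from a datum between $0$ and $\rho_0$ by transport along a field $b_n$, and $\sup_n\int\|\nabla b_n\|_2dt<\infty$. Then $\sqrt{\rho_n}\,\psi\to\sqrt\rho\,\psi$ in $L^2$ for every $\psi\in V$.*

*Proof.* For $\psi\in C_c^\infty$, let $y=\int\rho|\psi|^2$. By (8),

$$|y'|\le2\|\rho\psi\|_3\|b\|_6\|\nabla\psi\|_2\le Cy^{1/4}\|\nabla\psi\|_2^{3/2}\|\nabla b\|_2.$$

Integrate this inequality. The result extends to $\psi\in\dot H^1$ by mollification and standard cutoffs $\chi_R$, since $\chi_R\psi\to\psi$ in $\dot H^1$.

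Applied to $(1-\chi_R)\psi$, the first assertion shows that the tails of $\sqrt{\rho_n}\psi$ are uniformly small in $L^2$. This gives the second assertion. ∎

For a field $b$ on $(0,T)$ with values in $\dot H^1_\sigma$, set

$$
[b]_T=\sup_{0<t<T}\Big(t^{1/4}\|\nabla b(t)\|_2+t\big\langle\|\nabla b\|_\infty\big\rangle_t+t^{5/4}\big\langle\|\partial_tb\|_6\big\rangle_t\Big).
$$

This norm is invariant under $b\mapsto\lambda b(\lambda^2t,\lambda x)$, with $T$ rescaled accordingly. It does not increase under a forward shift $b\mapsto b(t_0+\cdot)$.

If $[b]_T<\infty$, then $b$ has a bi-Lipschitz measure-preserving flow between any two positive times. We write $X(t,s)$ for the map from time $s$ to time $t$.

**Lemma 4.** *Let $[b]_T\le N$, and let $\rho,\mu$ be transported by $b$.*

1. *We have $\|b(t)\|_\infty\le CNt^{-1/2}$ and $\int_s^t\|\nabla b\|_\infty\le N\log(2t/s)$.*
2. *The limit $Y_t=\lim_{s\to0}X(s,t)$ exists uniformly, and $(\rho,\mu)(t)=(\rho_0,\mu_0)\circ Y_t$.*
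3. *Suppose $N\le1$ and, if $T>1$, that $\int_1^T\|\nabla b\|_\infty\le1$. Then every $\mu(t)$ has the Dini modulus $\omega(Cr^{1/3})$ for $r\le1$.*
4. *Suppose $[b_n]_T\le N$, $b_n\to b$ in $L^2_{\rm loc}((0,T)\times\mathbb R^3)$, and the data converge boundedly a.e. Then $(\rho_n,\mu_n)(t)\to(\rho,\mu)(t)$ in $L^1_{\rm loc}$ for each $t$.*

*Proof.* (1) For the first bound, scale to $t=1$. The Littlewood–Paley blocks satisfy

$$\|\Delta_jb\|_\infty\le C2^{-j}\|\nabla b\|_\infty,\qquad \|\partial_t\Delta_jb\|_\infty\le C2^{j/2}\|\partial_tb\|_6.$$

The inequality $f(1)^2\le2\int_{1/2}^1(f^2+|ff'|)$ then gives $\|\Delta_jb(1)\|_\infty\le CN2^{-j/4}$ for $j\ge0$. The low frequencies are controlled by $\|b(1)\|_6$. For the second bound, sum $\int_{\tau/2}^\tau\|\nabla b\|_\infty\le N/2$ over dyadic intervals.

(2) By (1), $|X(s',t)-X(s,t)|\le CN\sqrt s$ for $s'<s$. Let $s\to0$ in $\rho(t)=\rho(s)\circ X(s,t)$, using (F1) and (F2). The same argument applies to $\mu$.

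(3) Let $|x-y|=r\le1$ and $s=\min(t,1)\,r^{2/3}$. The Lipschitz constant of $X(s,t)$ is at most $2e\,r^{-2/3}$. Hence

$$|Y_t(x)-Y_t(y)|\le2e\,r^{1/3}+C\sqrt s\le Cr^{1/3}.$$

A change of variable shows that $\omega(Cr^{1/3})$ is Dini.

(4) Interpolation with the Lipschitz bound gives $b_n\to b$ in $L^2(s,t;L^\infty_{\rm loc})$. By Gronwall's lemma, $X_n(s,t)\to X(s,t)$ locally uniformly. The bound in (2) then gives $Y^n_t\to Y_t$ locally uniformly. Apply (F2). ∎

Write $D_t=\partial_t+b\cdot\nabla$. By mollification, a function $f\in W^{1,1}_{\rm loc}((0,T)\times\mathbb R^3)$ is absolutely continuous along almost every trajectory, with derivative $D_tf$. Therefore

$$\frac d{dt}\int\rho|f|^2=2\int\rho f\cdot D_tf \tag{9}$$

on any time interval on which both integrands are integrable in space-time.

For solutions of (1), these facts apply at positive times with $b=u$, because

$$\|\partial_tu\|_6\le C\|\nabla D_tu\|_2+C\|\nabla b\|_2\|\nabla u\|_\infty. \tag{10}$$

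Along trajectories, $\sqrt\rho\,u$ has derivative $\sqrt\rho\,\dot u$. By (F2), $\sqrt\rho\,u$ is therefore continuous in $L^2$. Also $u$ is continuous in $L^2_{\rm loc}$ for $t>0$. Thus a solution can be restarted at any positive time, with the same space $V$.

## 3. The linear problem

In this section $b$ is given, $\rho$ and $\mu$ are transported by $b$, and $\dot u=\partial_tu+b\cdot\nabla u$. No continuity of $\mu_0$ is used.

**Proposition 5.** *Suppose $[b]_T\le N$ and $K(\lambda)\to0$ as $\lambda\to0$. Then exactly one $u$ satisfies (S1) and (S2) in this linear sense. For a.e. $t$,*

$$
t^{1/2}\|\nabla u(t)\|_2+t\|\sqrt\rho\,\dot u(t)\|_2+t^{3/2}\big\langle\|\nabla\dot u\|_2\big\rangle_t\le C(N,\Lambda)\,K(\sqrt t). \tag{11}
$$

*On $\{[b]_T\le N\}$, the map $b\mapsto u$ is continuous in $L^2_{\rm loc}((0,T)\times\mathbb R^3)$.*

*Proof.* Constants in this proof may depend on $N$. The difference of two solutions lies in $V$ by Lemma 3. Testing with it and using (9) proves uniqueness.

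For existence, put

$$k_v(t)=\|\sqrt{\rho_0}(u_0-v)\|_2+\sqrt t\,\|\nabla v\|_2 .$$

In Steps 1–3 we assume that $b,\rho_0,\mu_0$ are smooth with bounded derivatives on compact time intervals, that $\inf\rho_0>0$, and that $u_0,v\in C^\infty_{c,\sigma}$.

In this classical case there is a solution with $u$ and $\nabla P$ smooth in time with values in every $H^m$. Indeed, testing the Friedrichs approximations with $(-1)^{|\alpha|}\partial^{2\alpha}\partial_tu$ bounds $u$ in $L^\infty_tH^{m+1}$ and $\partial_tu$ in $L^2_tH^m$, by induction on $m=|\alpha|$. Time regularity follows because $\mathbb P\rho$ is invertible on each $H^m_\sigma$.

*Step 1: comparison with a fixed field.* For $w=u-v$,

$$
\frac12\frac d{dt}\|\sqrt\rho\,w\|_2^2+\int2\mu|\mathbb Dw|^2=-\int2\mu\,\mathbb Dv:\mathbb Dw-\int\rho\,(b\cdot\nabla v)\cdot w. \tag{12}
$$

The last term is at most $\|b\|_\infty\|\nabla v\|_2\|\sqrt\rho\,w\|_2$, and $\int_0^t\|b\|_\infty\le C\sqrt t$. Hence

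$$\sup_{s\le t}\|\sqrt\rho\,(u-v)(s)\|_2^2+\int_0^t\|\nabla u\|_2^2\le Ck_v(t)^2. \tag{13}$$

We next prove (11) with $k_v(t)$ in place of $K(\sqrt t)$. By scaling we may take $t=1$; write $k=k_v(1)$. On $[1/8,1]$ let

$$h=1+\|\nabla b\|_\infty+\|\partial_tb\|_6.$$

Then $\int_{1/8}^1h^2\le C$, $\|b\|_\infty+\|\nabla b\|_2\le C$, and $\|\nabla b\|_3\le Ch$.

Split $\dot u=\varphi+z$, where $\varphi=\mathbb P\dot u$ and $z=\mathbb Q(b\cdot\nabla u)$. Since $\operatorname{div}z=\operatorname{tr}(\nabla b\nabla u)$,

$$\|z\|_2\le C\|\nabla u\|_2,\qquad\|\nabla z\|_2\le Ch\|\nabla u\|_2. \tag{14}$$

*Step 2: the gradient.* Test the equation with $\varphi$. Using $D_t\mu=0$, the identity $\nabla\dot u=D_t\nabla u+\nabla u\nabla b$, and (14), we get

$$\frac d{dt}\int\mu|\mathbb Du|^2+\frac12\|\sqrt\rho\,\dot u\|_2^2\le Ch\|\nabla u\|_2^2.$$

By (13), $\|\nabla u\|_2\le Ck$ at some time in $(1/8,1/4)$. Gronwall's lemma gives

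$$\sup_{[1/4,1]}\|\nabla u\|_2^2+\int_{1/4}^1\|\sqrt\rho\,\dot u\|_2^2\le Ck^2. \tag{15}$$

*Step 3: the acceleration.* Apply $D_t$ to $\rho\dot u=\operatorname{div}\Sigma$. Since $D_t\operatorname{div}\Sigma=\operatorname{div}(D_t\Sigma-\Sigma(\nabla b)^T)$, we obtain

$$\rho D_t\varphi-\operatorname{div}(2\mu\,\mathbb D\varphi)+\nabla D_tP=\operatorname{div}R-\rho D_tz, \tag{16}$$

where $R=2\mu\,\mathbb Dz-2\mu(\nabla u\nabla b)^{\rm sym}-\Sigma(\nabla b)^T$.

By (5), $\Sigma$ is the sum of a term with $L^2$ norm at most $C\|\nabla u\|_2$ and a term with $L^6$ norm at most $C\|\sqrt\rho\,\dot u\|_2$. Together with (14), this gives

$$\|R\|_2\le Ch\big(\|\nabla u\|_2+\|\sqrt\rho\,\varphi\|_2\big).$$

The field $b\cdot\nabla\partial_tu-\partial_tu\cdot\nabla b$ is divergence free. Therefore

$$D_tz=\mathbb Q\big(\partial_tb\cdot\nabla u+(\dot u-b\cdot\nabla u)\cdot\nabla b\big)+b\cdot\nabla z .$$

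Place $\partial_tb$, $\dot u$ and the undifferentiated $b$ in $L^6$. Hölder's inequality and (14) give

$$\|D_tz\|_{3/2}\le C\big(\|\nabla\varphi\|_2+h\|\nabla u\|_2\big).$$

Now test (16) with $\varphi$. By (8) and Young's inequality,

$$\frac d{dt}\|\sqrt\rho\,\varphi\|_2^2+\|\nabla\varphi\|_2^2\le Ch^2\big(\|\sqrt\rho\,\varphi\|_2^2+\|\nabla u\|_2^2\big).$$

By (14) and (15), $\|\sqrt\rho\,\varphi\|_2\le Ck$ at some time in $(1/4,1/2)$. Gronwall's lemma and (14) give (11) with $k_v$ on the right.

*Step 4: passage to the limit.* We apply one compactness argument to three sequences, in this order.

**(i) Compactly supported $\rho_0$.** Here $C^\infty_{c,\sigma}$ is dense in $V=\dot H^1_\sigma$. Since $K(0+)=0$, we can choose data as in Steps 1–3 such that $(\rho_0^n,\mu_0^n)\to(\rho_0,\mu_0)$ a.e., with the same bounds, and $\sqrt{\rho_0^n}\,u_0^n\to\sqrt{\rho_0}\,u_0$ in $L^2$. Take

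$$b_n(t)=\chi(nt)\int\eta_n(\theta)\,(J_nb)(\theta t)\,d\theta .$$

Here $J_n$ is a spatial mollifier, and $\eta_n$ is a smooth probability density supported in $(1-1/n,1)$. The function $\chi$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. Then $[b_n]_T\le CN$ and $b_n\to b$ in $L^2_{\rm loc}$. In this case take $v,\psi\in C^\infty_{c,\sigma}$.

**(ii) General $\rho_0$.** Use $\rho_0^n=\rho_01_{|x|<n}$, with $b,\mu_0,u_0$ fixed. Take $v,\psi\in V$.

**(iii) Fixed data and $b_n\to b$.** Take $v,\psi\in V$.

In each case $k_v^n\to k_v$. Locally in $t>0$, $u_n$ is bounded in $L^\infty_t\dot H^1$, and $\partial_tu_n=\dot u_n-b_n\cdot\nabla u_n$ is bounded in $L^2_t(L^6+L^2)$. Along a subsequence, $u_n\to u$ in $C_tL^2_{\rm loc}$ and $\dot u_n\rightharpoonup\dot u$ in $L^2_t\dot H^1$.

By Lemma 4(4), the coefficients converge locally in measure. Thus $\sqrt{\rho_n}\,\dot u_n\rightharpoonup\sqrt\rho\,\dot u$ in $L^2_tL^2$. Also $\sqrt{\rho_n(t)}\,\psi\to\sqrt{\rho(t)}\,\psi$ in $L^2$, boundedly in $t$. This is immediate in (i), and follows from Lemma 3 in (ii) and (iii).

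Hence the weak formulation passes to the limit. So do (13) and (11) with $k_v$ on the right. In case (i), these extend to all $v,\psi\in V$ by density. Taking the infimum over a countable dense set of $v$ gives (11).

Finally, (13) and Lemma 3 give

$$\limsup_{t\to0}\|\sqrt\rho\,u(t)-\sqrt{\rho_0}\,u_0\|_2\le C\|\sqrt{\rho_0}(u_0-v)\|_2\qquad(v\in V).$$

The right side can be made arbitrarily small, so the initial datum is attained. Cases (i) and (ii) prove existence. Case (iii), together with uniqueness, proves continuity. ∎

## 4. A Lipschitz estimate for the Stokes system

**Lemma 6.** *Let $1\le\mu\le\Lambda$ have a Dini modulus $\omega$. Suppose $u\in\dot H^1_\sigma$, $P\in L^2+L^6$ and $f\in L^2\cap L^6$ satisfy $-\operatorname{div}(2\mu\,\mathbb Du)+\nabla P=f$. Then*

$$\|\nabla u\|_\infty+\|P\|_\infty\le C\|f\|_2^{1/2}\|f\|_6^{1/2}+C_\omega\|\nabla u\|_{L^2+L^{12}}, \tag{17}$$

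*where $C$ is independent of $\omega$.*

*There is also an absolute constant $\delta>0$ with the following property. If $E=\{|\mu-\mu_\infty|>\delta\}$ has finite measure for some $\mu_\infty\in[1,\Lambda]$, then*

$$\|\nabla u\|_{L^2+L^{12}}\le C(1+|E|^{5/12})\|f\|_{12/5}. \tag{18}$$

*Proof.* The solution of $-\Delta v+\nabla\pi=f+\operatorname{div}S$, $\operatorname{div}v=0$, has the form $(\nabla v,\pi)=\mathcal If+\mathcal RS$. The operator $\mathcal I$ has kernel $O(|x|^{-2})$. The operator $\mathcal R$ is a constant linear map plus a Calderón–Zygmund operator with kernel $O(|x|^{-3})$.

For every constant $c$ we therefore have

$$(c\nabla u,P)=\mathcal If+\mathcal R\big(2(\mu-c)\mathbb Du\big). \tag{19}$$

This identity is affine in $c$, so outside one null set it holds for all $c$. Choose $c=\mu(x)$ at the point $x$. The local part of $\mathcal R$ drops out, and

$$|\nabla u(x)|+|P(x)|\le C\int\frac{|f(y)|}{|x-y|^2}\,dy+C\int\frac{|\mu(x)-\mu(y)|}{|x-y|^3}\,|\nabla u(y)|\,dy .$$

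For every $\ell>0$ the first integral is at most $C(\ell^{1/2}\|f\|_6+\ell^{-1/2}\|f\|_2)$. It is therefore at most $C\|f\|_2^{1/2}\|f\|_6^{1/2}$.

Choose $r\le1$ so that $\kappa(y)=C\omega(|y|)|y|^{-3}1_{|y|<r}$ satisfies $\|\kappa\|_1\le1/2$. The part of the second integral with $|x-y|\ge r$ is at most $C_\omega\|\nabla u\|_{L^2+L^{12}}$. Thus

$$|\nabla u|+|P|\le B+\kappa*|\nabla u|,$$

where the constant $B$ has the form of the right side of (17). Iteration gives $|\nabla u|\le2B+\kappa^{*n}*|\nabla u|$, and the last term tends to $0$ in $L^2$. This proves (17).

For (18), let $\mu'=\mu$ outside $E$ and $\mu'=\mu_\infty$ on $E$. Let $\mathcal I_1,\mathcal R_1$ be the velocity-gradient components of $\mathcal I,\mathcal R$. By (19), $\mathcal I_1f$ is the gradient of a field in $\dot H^1_\sigma$. Moreover $\|\mathcal I_1f\|_{12}\le C\|f\|_{12/5}$.

For small $\delta$, a Neumann series converging in both $L^2$ and $L^{12}$ solves

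$$\mu_\infty\nabla v=\mathcal I_1f+\mathcal R_1\big(2(\mu'-\mu_\infty)\mathbb Dv\big),$$

with $v\in\dot H^1_\sigma$ and $\|\nabla v\|_{12}\le C\|f\|_{12/5}$. The field $v$ solves the Stokes system with viscosity $\mu'$ and force $f$. Hence

$$\int2\mu\,\mathbb D(u-v):\nabla\psi=\int2(\mu'-\mu)\,\mathbb Dv:\nabla\psi\qquad(\psi\in\dot H^1_\sigma).$$

Taking $\psi=u-v$ gives $\|\nabla(u-v)\|_2\le C|E|^{5/12}\|\nabla v\|_{12}$. ∎

## 5. Existence and decay

Let $\mathcal B_T$ be the set of fields $b$ with $[b]_T\le1$ and, if $T>1$, $\int_1^T\|\nabla b\|_\infty\le1$. This set is nonempty and convex. By Rellich's theorem and weak lower semicontinuity, it is compact in $L^2_{\rm loc}((0,T)\times\mathbb R^3)$.

Proposition 5 defines a continuous map $b\mapsto u$ on $\mathcal B_T$. If this map sends $\mathcal B_T$ into itself, the Schauder–Tychonoff theorem gives a fixed point. By Lemmas 4(3) and 6, a fixed point also satisfies (S3), so it is a solution.

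Fix $b\in\mathcal B_T$, and form $\mathcal N$ with $\dot u=\partial_tu+b\cdot\nabla u$. By (10) and Fubini's theorem,

$$[u]_T\le C\operatorname*{ess\,sup}_{(0,T)}\mathcal N,\qquad \int_s^\infty\|\nabla u\|_\infty\,dt\le C\int_s^\infty\mathcal N(t)\,\frac{dt}t\quad\text{if }T=\infty. \tag{20}$$

By Lemma 4(3), Lemma 6 applies at a.e. time with a modulus independent of $t$ and $b$. The force $f=-\rho\dot u$ satisfies $\|f\|_2\le\|\sqrt\rho\,\dot u\|_2$ and $\|f\|_6\le C\|\nabla\dot u\|_2$. So (11) and (17) give

$$\mathcal N(t)\le\big(Ct^{-1/4}+C_\omega t^{1/2}\big)K(\sqrt t). \tag{21}$$

Choose $T_\omega\le1$ with $C_\omega T_\omega^{3/4}\le1$. Then (20) and (21) prove the following statement, which contains the existence part of Theorem 1(a).

**Proposition 7.** *There is $\varepsilon_1=\varepsilon_1(\Lambda)>0$ with the following property. Suppose $T\le T_\omega$, $\varepsilon\le\varepsilon_1$, and $K(\lambda)\le\varepsilon\lambda^{1/2}$ for $\lambda\le\sqrt T$. Then there is a solution on $(0,T)$ with $\mathcal N\le C\varepsilon$, where $C$ depends only on $\Lambda$.*

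**Global existence.** Take $T=\infty$. Let $C_1$ denote constants with the dependence allowed in Theorem 1(b). We claim that

$$\|\nabla u\|_{L^2+L^{12}}\le C_1\|\sqrt\rho\,\dot u\|_2^{3/4}\|\nabla\dot u\|_2^{1/4}. \tag{22}$$

In case (B), this follows from (18) and $\|f\|_{12/5}\le\|f\|_2^{3/4}\|f\|_6^{1/4}$, because $|E|$ is conserved.

In case (A), the embedding $\dot H^1\subset L^{6,2}$ and equimeasurability give

$$\|\sqrt\rho\,\psi\|_2^2\le C\|\rho_0\|_{L^{3/2,\infty}}\|\nabla\psi\|_2^2\qquad(\psi\in\dot H^1). \tag{23}$$

Testing the equation with $u$ then gives $\|\nabla u\|_2\le C_1\|\sqrt\rho\,\dot u\|_2$. Also $\|\sqrt\rho\,\dot u\|_2\le C_1\|\nabla\dot u\|_2$ by (23), and (22) follows. In this case (23) also gives $E_0\le C_1K(1)$.

From (11), (17) and (22),

$$\mathcal N(t)\le\big(Ct^{-1/4}+C_1t^{-1/8}\big)K(\sqrt t),$$

which is (7). For $t\ge1$,

$$K(\sqrt t)\le\min\big(\sqrt t\,K(1),E_0\big)\le t^{1/16}K(1)^{1/8}E_0^{7/8}.$$

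Using (21) for $t\le1$, we obtain under (6)

$$\mathcal N(t)\le C\varepsilon_*+C_\omega\varepsilon_0\quad(t\le1),\qquad \mathcal N(t)\le C_1\varepsilon_0^{1/8}E_0^{7/8}\,t^{-1/16}\quad(t\ge1).$$

Choose $\varepsilon_*$ small depending only on $\Lambda$, and then $\varepsilon_0$ small. By (20), $u\in\mathcal B_\infty$. This gives a global solution satisfying (7).

**Exponential decay in case (A).** The energy identity, which is (12) with $v=0$, and (23) give

$$\|\sqrt\rho\,u(t)\|_2\le E_0e^{-\gamma't},\qquad\gamma'=c/\|\rho_0\|_{L^{3/2,\infty}}.$$

Restart at time $t/4$. The shifted velocity still has norm $[\,\cdot\,]_\infty\le1$, and the new functional $K$ is at most $E_0e^{-\gamma't/4}$. By the uniqueness in Proposition 5, estimate (11) applies to the shifted solution. Together with (17), it gives $\mathcal N(t)\le C_1t^{1/2}e^{-\gamma't/4}$ for $t\ge1$. Take $\gamma=\gamma'/5$.

**Proof of Theorem 1(c).** Estimates (7) and (20), with $K\le E_0$, give $L<\infty$. Then $Y_t$ is bi-Lipschitz with constant $e^L$ and preserves measure. The gradient bounds follow from Lemma 4(2). ∎

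## 6. Uniqueness

### 6.1 Small solutions

**Proposition 8.** *There is $\eta=\eta(\Lambda)>0$ such that two solutions on $(0,T)$ with the same data, both satisfying $\mathcal N\le\eta$, coincide.*

*Proof.* Index the two solutions by $i=1,2$, and let $X_i$ be their flows. By (10), $[u_i]_T\le C\eta$. Write $D_t=\partial_t+u_1\cdot\nabla$, while $\dot u_i=\partial_tu_i+u_i\cdot\nabla u_i$. Set

$$g=\|\nabla u_1\|_\infty+\|\nabla u_2\|_\infty,\qquad m=t\,(g+\|P_2\|_\infty)+t^{5/4}\|\nabla\dot u_2\|_2 .$$

Then

$$\int_s^t(m+m^2)\,\frac{d\tau}\tau\le C\eta\log\frac{2t}s. \tag{24}$$

In particular, $\exp\int_s^tg\le(2t/s)^{1/4}$ if $\eta$ is small.

*Step 1: matching particles.* Define the bi-Lipschitz measure-preserving maps

$$\Phi^s_t=X_2(t,s)\circ X_1(s,t).$$

By Lemma 4, $|\Phi^s_t-\mathrm{id}|\le C\sqrt t$. For $s'<s$ we have $\Phi_t^{s'}=X_2(t,s)\circ\Phi_s^{s'}\circ X_1(s,t)$. Hence

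$$|\Phi^{s'}_t-\Phi^s_t|\le C(t/s)^{1/4}\sqrt s.$$

So $\Phi^s_t$ converges uniformly, as $s\to0$, to a measure-preserving map $\Phi=\Phi_t$.

Letting $s\to0$ in $\rho_2(t)\circ\Phi^s_t=\rho_2(s)\circ X_1(s,t)$, and likewise for $\mu_2$, gives

$$\rho_2\circ\Phi=\rho_1,\qquad\mu_2\circ\Phi=\mu_1.$$

The identity $D_t(u_2\circ\Phi^s)=\dot u_2\circ\Phi^s$ passes to the limit in distributions by (F2). Put

$$w=u_1-u_2\circ\Phi,\qquad G=\nabla u_1-(\nabla u_2)\circ\Phi.$$

Then $D_tw=\dot u_1-\dot u_2\circ\Phi$, so $\|\sqrt{\rho_1}D_tw\|_2\le2\eta t^{-3/4}$. By (S1) and (F2), $\sqrt{\rho_1}\,w\to0$ in $L^2$ as $t\to0$. Therefore

$$\|\sqrt{\rho_1}\,w(t)\|_2\le Ct^{1/4}. \tag{25}$$

*Step 2: the relative deformation.* Let $F^s=\nabla\Phi^s$, $H^s=(F^s)^{-1}$, $A_1=\nabla u_1$ and $A_2=(\nabla u_2)\circ\Phi^s$. Along the trajectories of $u_1$,

$$D_tF^s=A_2F^s-F^sA_1,\qquad D_tH^s=A_1H^s-H^sA_2,$$

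and both matrices equal $I$ at time $s$. By the inequalities of Gronwall and Minkowski, each of $\|F^s(t)-I\|_2$ and $\|H^s(t)-I\|_2$ is at most

$$\int_s^te^{\int_\tau^tg}\,\|(A_1-A_2)(\tau)\|_2\,d\tau .$$

The integrand is at most $C(t/\tau)^{1/4}\tau^{-1/4}$. By (F2) and dominated convergence, the integral tends, as $s\to0$, to

$$a(t):=\int_0^te^{\int_\tau^tg}\,\|G(\tau)\|_2\,d\tau .$$

This function satisfies

$$a'=ga+\|G\|_2,\qquad a(t)\le Ct^{3/4}. \tag{26}$$

Since $u_i\in L^1_tL^6$, we have $\Phi^s-\mathrm{id}\in L^6$. Moreover,

$$\nabla(u_1-u_2\circ\Phi^s)=A_1-A_2-A_2(F^s-I).$$

Sobolev's inequality and weak lower semicontinuity now give

$$\|\Phi-\mathrm{id}\|_6\le Ca,\qquad\|\nabla w-G\|_2\le ga. \tag{27}$$

*Step 3: the equation for $w$.* We claim that for a.e. $t$ and all $\psi\in V$,

$$\Big|\int\rho_1D_tw\cdot\psi+\int2\mu_1G^{\rm sym}:\nabla\psi\Big|\le\|\Sigma_2\|_\infty\,a\,\|\nabla\psi\|_2. \tag{28}$$

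Let $\theta=\psi\circ(\Phi^s)^{-1}-\psi$. By (F3) and the bi-Lipschitz property, $\theta\in H^1$. Also

$$(\operatorname{div}\theta)\circ\Phi^s=\operatorname{tr}\big(\nabla\psi\,(H^s-I)\big)\in L^1\cap L^2.$$

We may test $\rho_2\dot u_2=\operatorname{div}\Sigma_2$ with $\theta$. Indeed, the cutoff error $\int P_2\,\theta\cdot\nabla\chi_R$ tends to $0$, because $P_2\in L^2+L^6$ and $\nabla\chi_R$ is bounded in $L^3\cap L^\infty$ and supported in $\{|x|\ge R\}$.

Add (S2) for the second solution, tested with $\psi$, and change variables. Since $\operatorname{div}\psi=0$, we get

$$
\int\big((\rho_2\dot u_2)\circ\Phi^s\big)\cdot\psi+\int\big((2\mu_2\mathbb Du_2)\circ\Phi^s\big):\nabla\psi=-\int(\Sigma_2\circ\Phi^s):\big(\nabla\psi\,(H^s-I)\big).
$$

The density $\rho_2\circ\Phi^s$ is obtained by transporting $\rho_0$ along $u_2$ on $(0,s)$ and along $u_1$ on $(s,t)$. By Lemma 3, $\sqrt{\rho_2\circ\Phi^s}\,\psi\to\sqrt{\rho_1}\,\psi$ in $L^2$. The remaining factors on the left converge in $L^2$ by (F2). Let $s\to0$ and subtract the result from (S2) for the first solution. This proves (28).

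*Step 4: a divergence-free test function.* Put

$$\zeta=u_2\circ\Phi-u_2,\qquad z=\mathbb Q\zeta,\qquad\varphi=w+z,\qquad d=\|\nabla\varphi\|_2.$$

By (F3), (26) and (27),

$$\|\zeta\|_6\le Cga,\qquad\|\zeta\|_2\le Ca\|\nabla u_2\|_3\le Ct^{1/4}m^{1/3}. \tag{29}$$

We have $w+\zeta=u_1-u_2$ and $\operatorname{tr}G=0$. Hence $\operatorname{div}\varphi=0$ and $\|\nabla z\|_2=\|\operatorname{div}w\|_2\le Cga$. It follows that $\varphi\in V$ and

$$\|\nabla\varphi-G\|_2\le Cga,\qquad\|w\|_6\le C(d+ga). \tag{30}$$

Next,

$$D_t\zeta=(\dot u_2\circ\Phi-\dot u_2)-(w+\zeta)\cdot\nabla u_2 .$$

The field $u_1\cdot\nabla\mathbb Q\zeta+(\nabla u_1)^T\mathbb Q\zeta$ is a gradient, and the field $u_1\cdot\nabla\mathbb P\zeta-\mathbb P\zeta\cdot\nabla u_1$ is divergence free. Therefore

$$D_tz=\mathbb QD_t\zeta-\mathbb P\big((\nabla u_1)^T\mathbb Q\zeta\big)-\mathbb Q\big(\mathbb P\zeta\cdot\nabla u_1\big).$$

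All terms lie in $L^2_tL^{3/2}$ locally in $t>0$. By (F3), (27), (29) and (30),

$$
\|D_tz\|_{3/2}\le Ca\|\nabla\dot u_2\|_2+C\eta t^{-1/4}\big(\|w\|_6+\|\zeta\|_6\big)\le Ct^{-1/4}\Big(\eta d+\frac{ma}t\Big). \tag{31}
$$

*Step 5: conclusion.* Let $y=\|\sqrt{\rho_1}\varphi\|_2^2$. By (8),

$$t^{-1/4}\|\rho_1\varphi\|_3\le C\big(\sqrt{y/t}+d\big).$$

The bounds above justify (9) for $f=\varphi$. Take $\psi=\varphi$ in (28), and use (30) and (31):

$$\frac12y'+d^2\le C\,\frac{ma}t\,d+C\Big(\sqrt{y/t}+d\Big)\Big(\eta d+\frac{ma}t\Big).$$

For small $\eta$, Young's inequality gives

$$y'+d^2\le\frac y{8t}+C\,\frac{m^2a^2}{t^2}.$$

By (26) and (30), $a'\le d+Cma/t$. Hence

$$\Big(\frac{a^2}t\Big)'\le\frac{2ad}t-\frac{a^2}{t^2}+C\,\frac{ma^2}{t^2}\le d^2+C\,\frac{ma^2}{t^2}.$$

Adding the last two inequalities, we find that $\mathcal E=y+a^2/t$ satisfies

$$\mathcal E'\le\Big(\frac18+C(m+m^2)\Big)\frac{\mathcal E}t.$$

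By (24), $\mathcal E(t)\le(2t/s)^{1/4}\mathcal E(s)$ if $\eta$ is small. By (24) again, there are times $s\to0$ with $m(s)\le1$. At these times $\mathcal E(s)\le Cs^{1/2}$, by (25), (26) and (29).

It follows that $\mathcal E\equiv0$. Thus $a=0$, so $\Phi=\mathrm{id}$ and $G=0$. The two solutions coincide. ∎

### 6.2 Arbitrary solutions

By (S2) and (S3), a solution restarted at a positive time satisfies $\mathcal N(t)\to0$ as $t\to0$. Proposition 8 and continuity in time therefore imply:

> **(U)** Two solutions that agree on some interval $(0,\tau)$ agree as long as both exist.

It remains to show that every solution satisfies $\mathcal N\le\eta$ near $t=0$, under the hypothesis of Theorem 1(a). Let $u$ be any solution, let $t$ be small, and assume $\varepsilon_*\le1$. Choose $v\in V$ with $k_v(t)\le\varepsilon_*t^{1/4}$.

Identity (12) holds at positive times with $b=u$ and $w=u-v$. By (8), its last term is at most

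$$C\big(\|\nabla v\|_2+\|\nabla w\|_2\big)^{3/2}\,\|\nabla v\|_2\,\|\sqrt\rho\,w\|_2^{1/2}.$$

Young's inequality gives

$$\frac d{d\tau}\|\sqrt\rho\,w\|_2^2+\|\nabla w\|_2^2\le C\|\nabla v\|_2^2+C\|\nabla v\|_2^4\,\|\sqrt\rho\,w\|_2^2 .$$

By (S1) and Lemma 3, we may integrate from time $0$. Since $t\|\nabla v\|_2^4\le1$,

$$\int_0^t\|\nabla u\|_2^2\le C\varepsilon_*^2\,t^{1/2}.$$

Choose $s\in(t/8,t/4)$ with $\|\nabla u(s)\|_2\le C\varepsilon_*t^{-1/4}$. The functional $K_s$ of the data $(\rho,\mu,u)(s)$ satisfies

$$K_s(\lambda)\le\lambda\|\nabla u(s)\|_2\le C\varepsilon_*\lambda^{1/2}\qquad(\lambda\le\sqrt{2t}).$$

By (S3), the Dini modulus of $\mu(s)$ does not depend on $s$. So, for small $\varepsilon_*$ and all small $t$, Proposition 7 gives a solution $\tilde u$ on $(0,2t)$ with these data and with $\mathcal N\le C\varepsilon_*$.

If $C\varepsilon_*\le\eta$, Proposition 8 and (U) show that $\tilde u=u(s+\cdot)$ on $(0,2t)$. For $t'\in(t,2t)$, the interval $(t'/2-s,\,t'-s)$ lies in $(t/4,2t)$, which is covered by three dyadic intervals. Hence the original solution satisfies $\mathcal N(t')\le C\varepsilon_*$ for a.e. $t'\in(t,2t)$.

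This holds for all small $t$, with $C$ depending only on $\Lambda$. After decreasing $\varepsilon_*$, Proposition 8 and (U) give uniqueness. The proof of Theorem 1 is complete. ∎

## 7. Proof of Corollary 2

We use two results from [HLL], numbered as in its first arXiv version. Neither involves a smallness condition.

* **Local existence** (Lemma 2.1, due to Lü and Song). Data satisfying (2) generate a unique local strong solution. It satisfies $\rho\in C_t(L^{3/2}\cap H^1)$, $\nabla\mu\in C_tL^q$ and $\nabla u\in L^\infty_tL^2$. The left side of (3) is locally bounded for $t>0$.
* **Higher-order bounds and continuation** (Lemma 3.6, Proposition 3.7 and Section 4, with $\beta=1$). Suppose a strong solution on $[t_0,T^*)$ satisfies
$$\sup_{[t_0,T^*)}\|\nabla\mu\|_q\le4\|\nabla\mu(t_0)\|_q,\qquad\int_{t_0}^{T^*}\|\nabla u\|_2^4\le2\|\nabla u(t_0)\|_2^2. \tag{32}$$
If $T^*<\infty$, the solution continues past $T^*$. If $T^*=\infty$, it satisfies (3) for $t\ge t_0+1$.

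By Morrey's inequality, (H) holds with $\omega(r)=C\|\nabla\mu_0\|_q\,r^{1-3/q}$. Condition (A) holds as well. Theorem 1 therefore gives a global solution. By part (c) and the energy identity,

$$\int_0^\infty\big(\|\nabla u\|_\infty+\|\nabla u\|_2^2\big)\,dt<\infty, \tag{33}$$

and $\|\nabla\rho\|_2$ and $\|\nabla\mu\|_q$ stay bounded.

Let $(0,T^*)$ be the maximal interval of the strong solution. Its regularity gives (S1)–(S3). In particular, the initial condition in (S1) follows from three facts: $u$ is bounded in $\dot H^1$, $\sqrt{\rho(t)}\to\sqrt{\rho_0}$ in $L^3$, and multiplication by $\sqrt{\rho_0}$ is compact from $\dot H^1$ to $L^2$. By Theorem 1(a), the strong solution equals our solution on $(0,T^*)$.

Apply (11) from any initial time $t_0$, using $K_{t_0}(\lambda)\le\lambda\|\nabla u(t_0)\|_2$. This gives $\|\nabla u(t)\|_2\le C\|\nabla u(t_0)\|_2$ for $t\ge t_0$. Consequently,

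$$
\int_{t_0}^{T^*}\|\nabla u\|_2^4\le C\|\nabla u(t_0)\|_2^2\int_{t_0}^{T^*}\|\nabla u\|_2^2,\qquad
\|\nabla\mu(t)\|_q\le\|\nabla\mu(t_0)\|_q\,e^{\int_{t_0}^{t}\|\nabla u\|_\infty}.
$$

By (33), condition (32) holds once $t_0$ is close enough to $T^*$, or large enough if $T^*=\infty$. Hence $T^*=\infty$, and (3) holds for large $t$. On the remaining compact time interval, (3) follows from local regularity. ∎
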